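\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newenvironment{demo}{\noindent{\sl Proof}.\ }{\hfill$\square$\bigskip}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\K{\mathbb K}\def\E{\mathbb E}
\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\fg{\mathfrak g}\def\fa{\mathfrak a}\def\fn{\mathfrak n}
\def\sltwo{\mathfrak{sl}_2(\R)}
\def\ep{\varepsilon}\def\la{\lambda}\def\half{\frac12}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{Martingales with Prescribed Terminal Value on Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
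\maketitle

\begin{abstract}
We determine the connected Lie groups on which every bounded Brownian functional is the terminal value of a martingale of finite energy, and those on which this martingale is unique. Uniqueness holds if and only if the group is simply connected and the eigenvalues of all the operators $\ad z$ satisfy $|\im\la|\le|\re\la|$. This is also equivalent to convex geometry on all bounded sets. Existence holds if and only if the largest simply connected solvable quotient satisfies the same inequality. In particular it holds on all semisimple groups and all linear algebraic groups.
\end{abstract}

\section{Introduction}

\subsection{Martingales on manifolds and on Lie groups}

Throughout, $T>0$ is fixed, $W=(W^1,\dots,W^d)$ is a Brownian motion with $d\ge1$, and $(\cF_t)_{0\le t\le T}$ is its augmented filtration.

In a vector space, a square integrable martingale is recovered from its terminal value by conditional expectation. On a manifold with a connection, the same problem is a backward stochastic differential equation (BSDE) whose generator is quadratic, and it is the probabilistic counterpart of the Dirichlet problem for harmonic maps. The classical results are due to \'Emery \cite{em}, Kendall \cite{ke90}, Picard \cite{pi89,pi91}, Darling \cite{da} and Arnaudon \cite{ar}. Blache \cite{bl1,bl2} extended them to equations with a drift. Most of these results assume \emph{convex geometry}: the product of the domain with itself carries a nonnegative convex function vanishing exactly on the diagonal. Small domains and Cartan--Hadamard manifolds have this property. Kendall \cite{ke92} showed that it does not follow from the uniqueness of geodesics.

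A Lie group has a canonical torsion-free connection, whose geodesics are the translates of one-parameter subgroups. Its martingales are the stochastic exponentials of local martingales of the Lie algebra \cite{hl}. In general this connection preserves no Riemannian metric, so curvature bounds give no information on large domains. The terminal value problem in this setting was studied by Estrade and Pontier \cite{ep}, who treated particular classes of groups, notably nilpotent ones. The purpose of this article is to solve it for all connected Lie groups.

\subsection{Setting of the problem}

Let $G$ be a connected real Lie group with unit $e$ and Lie algebra $\fg$. Given an $\cF_T$-measurable variable $U$ in $G$, we consider
$$
(L)\qquad
\left\{\begin{array}{l}
dX_t=X_t\circ dM_t,\qquad M_t=\sum_{k=1}^d\int_0^tZ^k_s\,dW^k_s,\\[2pt]
X_T=U,
\end{array}\right.
$$
where $\circ$ is the Stratonovich differential and the $Z^k$ are progressively measurable with values in $\fg$. A process satisfying the first line is a \emph{martingale}. A \emph{solution} is a pair $(X,Z)$ satisfying both lines and having finite energy:
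$$\E\int_0^T|Z_t|^2dt<\infty .$$
Some integrability has to be required, since without it uniqueness already fails on $\R$ \cite{du}.

The recent theory of quadratic systems does not decide this problem. Xing and \v Zitkovi\'c \cite{xz} obtain martingales with Markovian terminal values from a strictly convex function. Harter and Richou \cite{hr} use convexity and smallness assumptions, and Jackson and \v Zitkovi\'c \cite{jz} study triangular systems. Wang \cite{wa} settles existence and uniqueness for a two-dimensional family coming from a game. On the negative side, \'Emery's example \cite{em84} of a complex exponential martingale led to linear systems without uniqueness \cite{jz} and without existence \cite{ja}. Our counterexamples on solvable groups adapt these two constructions. We know of no earlier criterion, for existence or for uniqueness, on a general Lie group.

Section~\ref{s2} contains the algebraic preliminaries and reduces $(L)$, on a solvable group, to a sequence of scalar linear equations. Section~\ref{s3} deals with uniqueness and convex functions. Existence is studied in Section~\ref{s4}. The main tool there is a family of martingales whose initial and terminal values are both deterministic. Examples and applications are given in Section~\ref{s5}.

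\subsection{Notations and hypotheses}

Each Lie algebra is given a Euclidean norm, and $\delta$ is the associated left-invariant distance. A homomorphism and its differential are denoted by the same letter. For a smooth function $\varphi$ on $G$ and $z\in\fg$, we put
$$
D\varphi(x)\ev z=\frac d{dt}\Big|_{0}\varphi(x\exp tz),\qquad
\Hess\varphi(x)\ev z=\frac{d^2}{dt^2}\Big|_{0}\varphi(x\exp tz).
$$
An open set $O\subset G$ has \emph{convex geometry} if there is a smooth $\Psi\ge0$ on $O\times O$, vanishing exactly on the diagonal, with $\Hess\Psi\ge0$.

A random variable or a process is \emph{bounded} if it stays in a deterministic compact set. A solution is \emph{regular} if $X$ is bounded and
$$\|Z\|_{BMO}^2=\sup_\sigma\Big\|\E\Big[\int_\sigma^T|Z_t|^2dt\,\Big|\,\cF_\sigma\Big]\Big\|_\infty<\infty,$$
the supremum being over stopping times. Positive constants $c,C$ may change from line to line.

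Our hypothesis on a group is the following sector condition:
$$
(S)\qquad |\im\la|\le|\re\la|\quad\hbox{for every eigenvalue $\la$ of every $\ad z$, $z\in\fg$.}
$$
Equivalently, $\re\la^2\ge0$. This condition passes to quotients. It implies that $\fg$ is solvable, because any other Lie algebra contains $\sltwo$ or $\mathfrak{su}(2)$, in which some $\ad z$ has the eigenvalue $i$.

We shall see in Lemma~\ref{lN} that $G$ has a largest simply connected solvable quotient. It is denoted by $Q=G/N$.

\subsection{The main results}

\begin{theorem}\label{tu}
For a connected Lie group $G$, the following are equivalent.

(i) For every bounded $U$, equation $(L)$ has at most one solution.

(ii) For every bounded $U$, equation $(L)$ has at most one regular solution.

(iii) $G$ is simply connected and satisfies $(S)$.

(iv) Every relatively compact open subset of $G$ has convex geometry.

\noindent
When they hold, $(L)$ has a regular solution for every bounded $U$.
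\end{theorem}

\begin{theorem}\label{te}
Equation $(L)$ has a solution for every bounded $U$ if and only if $Q$ satisfies $(S)$. In that case, for each bounded $U$, the initial values of the solutions form exactly one coset of $N$.

If $Q$ is trivial, an arbitrary $U$ is the terminal value of a solution if and only if $\E\,\delta(e,U)<\infty$.
\end{theorem}

No smallness, smoothness or Markov property of $U$ is assumed. When $N\ne\{e\}$, the solutions we construct have finite energy, but we do not claim that they are bounded.

\section{Preliminary results}\label{s2}

\subsection{Stochastic exponentials}

We recall some facts from \cite{hl}. For a continuous $\fg$-valued semimartingale $S$, the equation $dX=X\circ dS$, $X_0=e$, has a unique solution $\cE(S)$, which does not explode. Every continuous semimartingale in $G$ can be written $X=X_0\cE(S)$ for a unique $S=\log X$ starting from $0$. Exponentials commute with homomorphisms, and
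\begin{equation}\label{prod}
\log(XY)=\int\Ad(Y^{-1})\circ d\log X+\log Y .
\end{equation}
If $m$ is a real continuous semimartingale and $z\in\fg$, the logarithm of $\exp(mz)$ is $(m-m_0)z$. If $d\log X=Z\,dW+v\,dt$, It\^o's formula reads
\begin{equation}\label{ito}
d\varphi(X)=\sum_kD\varphi(X)\ev{Z^k}dW^k+\Big(D\varphi(X)\ev v+\half\sum_k\Hess\varphi(X)\ev{Z^k}\Big)dt .
\end{equation}

For $0\le s<s'\le T$, the formulas
\begin{equation}\label{clock}
\gamma_{A(t)}=\int_s^t\frac{dW^1_r}{\sqrt{s'-r}},\qquad A(t)=\log\frac{s'-s}{s'-t}\qquad(s\le t<s')
\end{equation}
define a real Brownian motion $\gamma$ on $[0,\infty)$, independent of $\cF_s$. We call it the Brownian motion of the interval $[s,s']$.

\subsection{The subgroup $N$}

We use the following classical facts (see \cite{hn}). A connected Lie group retracts onto a maximal compact subgroup. A compact semisimple subalgebra generates a compact subgroup, and a noncompact simple Lie algebra contains $\sltwo$. A simply connected solvable group is diffeomorphic to a vector space, and its connected Lie subgroups are closed and simply connected. In particular, any surjective homomorphism onto such a group has a smooth section.

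Let $j=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. We call $z\in\fg$ a \emph{rotation} if

(a) $\exp z=e$, or

(b) $z$ is the image of $j$ under a Lie algebra homomorphism $\sltwo\to\fg$.

\noindent
The set of rotations is invariant under $\Ad(G)$. It is also invariant under $z\mapsto-z$, since conjugation by ${\rm diag}(1,-1)$ sends $j$ to $-j$. Its linear span $\fn$ is therefore an ideal. Let $N$ be the corresponding connected subgroup.

\begin{lemma}\label{lN}
$N$ is closed, and $Q=G/N$ is simply connected and solvable. Every homomorphism from $G$ to a simply connected solvable group factors through $Q$.
\end{lemma}

\begin{demo}
The Lie algebra of a torus is spanned by rotations of type (a). Hence $\fn$ contains the Lie algebra of every compact subgroup. It follows that $\fn$ contains the compact simple ideals of a Levi subalgebra. It meets each noncompact simple ideal in a nonzero rotation of type (b), so it contains these too. Thus $\fg/\fn$ is solvable.

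Let $Q$ be the simply connected group with Lie algebra $\fg/\fn$, and $\widetilde G$ the universal cover of $G$. The kernel of $\widetilde G\to Q$ is the connected subgroup with Lie algebra $\fn$. It contains $\pi_1(G)$, since every loop of $G$ is homotopic to a loop in a maximal compact subgroup. We obtain a surjection $G\to Q$ with kernel $N$. Finally, a homomorphism to a simply connected solvable group kills all rotations, because the target contains no circle and its Lie algebra contains no $\sltwo$.
\end{demo}

\subsection{Coordinates on a solvable group}\label{scoord}

In this subsection and the next, $G\ne\{e\}$ is simply connected and solvable. Let $\fa$ be a minimal nonzero ideal of $\fg$. It is abelian, and by Lie's theorem it can be identified with $\K=\R$ or $\C$ in such a way that
$$[z,u]=\la(z)u\qquad(z\in\fg,\ u\in\fa).$$
The \emph{root} $\la:\fg\to\K$ is $\R$-linear and vanishes on $[\fg,\fg]+\fa$. We say that it is \emph{good} if $\re\la(z)^2\ge0$ for all $z$, and \emph{bad} otherwise.

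Let $\pi:G\to\bar G=G/\exp\fa$ be the projection, and write $\bar x=\pi x$, $\bar z=\pi z$. The root integrates to a homomorphism $\Lambda:G\to\K$. Both $\la$ and $\Lambda$ descend to $\bar G$. Choose a linear projection $P:\fg\to\fa$ and a smooth section $s$ of $\pi$, and define $b:G\to\K$ by
$$b\big(s(y)\exp u\big)=e^{\Lambda(y)/2}u .$$
Then $(\pi,b):G\to\bar G\times\K$ is a diffeomorphism, and
\begin{equation}\label{equiv}
b(x\exp u)=b(x)+e^{\Lambda(x)/2}u .
\end{equation}
The factor $e^{\Lambda/2}$ is chosen so that no derivative of $b$ appears on the right of \eqref{hessb}.

\begin{lemma}
There are smooth fields $\alpha$ and $\beta$ on $\bar G$, of linear and quadratic $\K$-valued forms respectively, such that
\begin{align}
Db(x)\ev z&=e^{\Lambda(x)/2}Pz-\tfrac12\la(z)b(x)+\alpha(\bar x)\ev{\bar z},\label{db}\\
\Hess b(x)\ev z&=\tfrac14\la(z)^2b(x)+\beta(\bar x)\ev{\bar z}.\label{hessb}
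\end{align}
\end{lemma}

\begin{demo}
Let $x=x_0\exp u$ and $z=z_0+v$ with $u,v\in\fa$, and put $l=\la(z)$. For a curve $w$ in $\fa$, the left logarithmic derivative of $x_0\exp(tz_0)\exp w(t)$ is $z_0+lw+\dot w$. Hence
$$x\exp tz=x_0\exp(tz_0)\exp w(t),\qquad\hbox{where }\ \dot w+lw=v,\quad w(0)=u.$$
By \eqref{equiv},
$$b(x\exp tz)=b(x_0\exp tz_0)+e^{\Lambda(x)/2}y(t),\qquad y(t)=e^{lt/2}w(t).$$
Differentiation gives $\dot y(0)+\half ly(0)=v$ and $\ddot y=\frac14l^2y$. So $Db+\half\la b-e^{\Lambda/2}P$ and $\Hess b-\frac14\la^2b$ take the same values at $(x,z)$ and at $(x_0,z_0)$.
\end{demo}

Iterating the construction gives a tower
\begin{equation}\label{tower}
G=G_0\to G_1\to\dots\to G_m=\{e\}
\end{equation}
of simply connected solvable groups, with a root $\la_i$ for each arrow $G_i\to G_{i+1}$. The eigenvalues of $\ad z$ are the $\la_i(z)$ and their conjugates. Thus $(S)$ holds if and only if all the roots are good.

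\subsection{The martingale equation in these coordinates}

Let $Y$ be a martingale in $\bar G$ with $\log Y=\int\bar Z\,dW$. Put
$$c_t=\frac18\sum_k\la(\bar Z^k_t)^2,\qquad h_t=\half\sum_k\beta(Y_t)\ev{\bar Z^k_t}.$$

\begin{lemma}\label{lred}
Let $X$ be a continuous adapted process with $\pi X=Y$, and let $B=b(X)$.

(i) $X$ is a martingale if and only if there is a process $\zeta$ such that
\begin{equation}\label{lin}
dB=\zeta\,dW+(cB+h)\,dt .
\end{equation}
In this case $Z$ is determined by
\begin{equation}\label{Z}
\pi Z^k=\bar Z^k,\qquad e^{\Lambda(Y)/2}PZ^k=\zeta^k+\tfrac12\la(\bar Z^k)B-\alpha(Y)\ev{\bar Z^k}.
\end{equation}

(ii) If $X$ is a martingale of finite energy and $Y$ is bounded, then $\sup_t|B_t|$ is integrable.
\end{lemma}

\begin{demo}
(i) Necessity follows from \eqref{ito}, \eqref{db} and \eqref{hessb}. Conversely, assume \eqref{lin}, define $Z$ by \eqref{Z}, and let $X'=X_0\cE(\int Z\,dW)$. Then $\pi X'=Y$, and $\Delta=b(X')-B$ satisfies
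$$d\Delta=-\tfrac12\sum_k\la(\bar Z^k)\Delta\,dW^k+c\Delta\,dt,\qquad\Delta_0=0 .$$
So $\Delta=0$ and $X'=X$.

(ii) Let $\varphi=e^{\Lambda/2}b$. By \eqref{hessb},
$$D\varphi=e^{\Lambda/2}\big(Db+\tfrac12\la b\big),\qquad\Hess\varphi=e^{\Lambda/2}\beta+\la\,D\varphi .$$
By \eqref{db}, it follows that $|D\varphi\ev z|\le C|z|$ and $|\Hess\varphi\ev z|\le C|z|^2$ above any compact subset of $\bar G$. Formula \eqref{ito} and Doob's inequality show that $\sup_t|\varphi(X_t)|$ is integrable. Since $\Lambda(Y)$ is bounded, so is $\sup_t|B_t|$.
\end{demo}

\section{The uniqueness property}\label{s3}

We prove in turn that (iii) implies (i) and existence, that (iii) implies (iv), and that (ii) implies (iii). Clearly (i) implies (ii). The implication from (iv) to (ii) is \'Emery's argument \cite{em}: for two bounded solutions with the same terminal value, $\Psi(X,X')$ is a bounded nonnegative submartingale vanishing at time $T$. Theorem~\ref{tu} will follow.

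\subsection{Groups satisfying $(S)$}

\begin{prop}\label{plift}
In the setting of Subsection~\ref{scoord}, suppose that $\la$ is good. Let $U$ be bounded in $G$, and let $(Y,\bar Z)$ be a regular solution in $\bar G$ with terminal value $\pi U$. Then $(L)$ has exactly one solution with $\pi X=Y$, and it is regular.
\end{prop}

\begin{demo}
Let $R_{t,r}=\exp(-\int_t^rc_u\,du)$. Since $\re c\ge0$, we have $|R_{t,r}|\le1$ for $t\le r$. Moreover $|h|\le C|\bar Z|^2$.

If $X$ is a solution above $Y$, then $r\mapsto R_{t,r}B_r-\int_t^rR_{t,u}h_u\,du$ is a local martingale by \eqref{lin}. By Lemma~\ref{lred}(ii) it is dominated by an integrable variable. Hence
\begin{equation}\label{formula}
B_t=\E\Big[R_{t,T}\,b(U)-\int_t^TR_{t,u}h_u\,du\,\Big|\,\cF_t\Big],
\end{equation}
which proves uniqueness.

Conversely, define $B$ by \eqref{formula}. The process $R_{0,t}B_t-\int_0^tR_{0,u}h_u\,du$ is a martingale. By the representation theorem, $B$ has a continuous version satisfying \eqref{lin}, and
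$$\|B\|_\infty\le\|b(U)\|_\infty+C\|\bar Z\|_{BMO}^2 .$$
The drift of $|B|^2$ is at least $|\zeta|^2-2|B||h|$. After localization this gives
$$\|\zeta\|_{BMO}^2\le\|B\|_\infty^2+C\|B\|_\infty\|\bar Z\|_{BMO}^2 .$$
By Lemma~\ref{lred}(i), the process with coordinates $(Y,B)$ is a regular solution.
\end{demo}

Induction along the tower \eqref{tower} gives the next result.

\begin{corol}\label{cS}
If $G$ is simply connected and satisfies $(S)$, then $(L)$ has exactly one solution for each bounded $U$. It is regular. It stays in a compact set which depends only on a compact set containing $U$.
\end{corol}

\subsection{Construction of convex functions}

\begin{prop}\label{pconv}
Let $G$ be simply connected and satisfy $(S)$.

(i) There is a smooth proper function $\chi\ge0$ on $G$ with positive definite Hessian.

(ii) For each compact $K\subset G$ there are $c>0$ and a smooth $\Psi\ge0$ on $G\times G$, vanishing on the diagonal, such that on $K\times K$
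$$
c\,\delta^2\le\Psi\le c^{-1}\delta^2,\qquad
\Hess\Psi\ev{z,z'}\ge|z-z'|^2+\delta^2\,(|z|+|z'|)^2 .
$$
\end{prop}

\begin{demo}
Both statements are trivial for $G=\{e\}$. We argue by induction, and let $\bar\chi$, $\bar\Psi$ be the functions given on $\bar G$ and for the compact set $\pi K$.

(i) Let $\rho=(1+|b|^2)^{1/2}$. Since $\la$ is good, \eqref{hessb} gives
$$\Hess\rho\ev z\ge\rho^{-3}|Db\ev z|^2-|\beta\ev{\bar z}| .$$
As $\bar\chi$ is proper, there is a smooth convex $f$ with $f(0)=0$ and $f'\ge1$ such that $f'(\bar\chi)\Hess\bar\chi\ev{\bar z}>|\beta\ev{\bar z}|$ whenever $\bar z\neq0$. If $\bar z=0$, then $Db\ev z=e^{\Lambda/2}z$. So $\chi=\rho+f(\bar\chi\circ\pi)$ has the required properties.

(ii) Let $x,x'\in K$. Dots denote derivatives at $t=0$ along the geodesic $(x\exp tz,x'\exp tz')$. Put
$$
\begin{gathered}
\Delta=b(x)-b(x'),\qquad\eta=|z|+|z'|,\qquad\bar\delta=\delta(\bar x,\bar x'),\\
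\bar q=|\bar z-\bar z'|^2+\bar\delta^2(|\bar z|+|\bar z'|)^2 .
\end{gathered}
$$
By \eqref{hessb},
\begin{equation}\label{e1}
\big|\ddot\Delta-\tfrac14\la(z)^2\Delta\big|\le C\eta\sqrt{\bar q}.
\end{equation}
The function $\bar\Psi$ vanishes to second order on the diagonal. So does its derivative along the field $(\bar z',\bar z')$, which is tangent to the diagonal. This gives the following bound, as in \cite[Lemma 3.2.1]{bl1}:
\begin{equation}\label{e2}
|D\bar\Psi\ev{\bar z,\bar z'}|\le C\big(\bar\delta|\bar z-\bar z'|+\bar\delta^2|\bar z'|\big)\le C\sqrt{\bar\Psi\,\bar q}.
\end{equation}
For small $\ep>0$ let
$$F=|\Delta|^2+\ep^{-2}\bar\Psi,\qquad H=|\dot\Delta|^2+\ep^{-2}\bar q .$$
Since $\la$ is good, \eqref{e1} and \eqref{e2} give, with $C$ independent of $\ep$,
$$\ddot F\ge H-C\ep\eta\sqrt{FH},\qquad|\dot F|\le C\sqrt{FH}.$$
The function $\phi=\chi(x)+\chi(x')$ satisfies $|\dot\phi|\le C\eta$ and $\ddot\phi\ge c\eta^2$. Put $\Psi=(1+\ep\phi)F$. If $\ep$ is small enough, then $\ep\phi\le1$ on $K\times K$ and
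$$\ddot\Psi\ge H+c\ep\eta^2F-C\ep\eta\sqrt{FH}\ge\half\big(H+c\ep\eta^2F\big).$$
Fix such an $\ep$. Since $(\pi,b)$ is a diffeomorphism, $F$ is comparable to $\delta^2$ on $K\times K$, and
$$|z-z'|\le C\big(|\bar z-\bar z'|+|\dot\Delta|+\delta\eta\big).$$
A large multiple of $\Psi$ therefore satisfies (ii).
\end{demo}

\subsection{The other groups}\label{sother}

We now show that (ii) fails whenever (iii) does.

{\it First case: $N\ne\{e\}$.} Let $m_t=\mathbb P(W_T^1>0\,|\,\cF_t)$, so that $m_T\in\{0,1\}$. If $z\neq0$ is a rotation of type (a), then $\exp(mz)$ and the constant $e$ are two regular solutions with terminal value $e$.

Otherwise $\fg$ contains $\sltwo$. In the universal cover of $SL_2(\R)$, the element $\exp(\pi j)$ is central. It therefore equals $\exp(\pi j')$ for every conjugate $j'$ of $j$. If $j'\ne j$, the images in $G$ of $\exp(\pi mj)$ and $\exp(\pi mj')$ are distinct regular solutions with the same terminal value.

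\medskip
{\it Second case: $N=\{e\}$ and $(S)$ fails.} Then $G$ is simply connected and solvable, and some root in \eqref{tower} is bad.

We first describe a model attached to any bad root $\la_i$. The corresponding ideal is $\fa=\C$. There is an element $z$ of the Lie algebra of $G_i$ such that $l=\la_i(z)$ satisfies
$$l^2/4=-1+iq,\qquad q\in\R .$$
Let $H_l=\R\ltimes\C$ be the subgroup of $G_i$ with Lie algebra $\R z\oplus\fa$. On $H_l$, take the section $s(\theta)=\exp\theta z$ and the projection with $Pz=0$. Then $\alpha=0$ and $\beta=0$. By Lemma~\ref{lred}, the martingales of $H_l$ are the pairs $(\theta,B)$ such that
\begin{equation}\label{model}
\theta\quad\hbox{and}\quad B-\frac{-1+iq}2\int B\,d\ev\theta\quad\hbox{are local martingales.}
\end{equation}

Let $\gamma$ be the Brownian motion of $[0,T]$, let $\tau$ be its exit time from $(-\pi/2,\pi/2)$, and put $\theta_t=\gamma_{A(t)\wedge\tau}$. Both
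$$B=0\qquad\hbox{and}\qquad B=e^{iq\ev\theta/2}\cos\theta$$
satisfy \eqref{model} and vanish at time $T$. By \eqref{Z}, they give two regular solutions in $G_i$ with the same terminal value.

Now choose for $i$ the \emph{smallest} bad index, and lift this terminal value to $G$ by a smooth section. The roots $\la_{i-1},\dots,\la_0$ are good, so Proposition~\ref{plift} lifts both solutions to regular solutions in $G$ with the same terminal value. This completes the proof of Theorem~\ref{tu}.

\section{Existence results}\label{s4}

The proof of Theorem~\ref{te} has four steps.

\noindent 1. A bad root of $Q$ obstructs existence (Subsection~\ref{sobs}).

\noindent 2. Any point of $N$ can be reached from $e$ by a martingale whose energy is at most proportional to the distance (Subsection~\ref{strans}).

\noindent 3. If these martingales are run fast enough, they are hardly affected by a drift (Subsection~\ref{ssmall}).

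\noindent 4. We solve the equation in $Q$, lift the solution to $G$, and correct the lift in $N$ at a sequence of times tending to $T$ (Subsection~\ref{swhole}).

\subsection{An obstruction}\label{sobs}

\begin{prop}\label{pobs}
If $Q$ does not satisfy $(S)$, there is a bounded $U$ for which $(L)$ has no solution.
\end{prop}

\begin{demo}
Form the tower \eqref{tower} of $Q$, and let $i$ be the \emph{largest} bad index. Bounded variables lift from $G_i$ to $G$, and solutions project from $G$ to $G_i$. It is therefore enough to find $U$ in $G_i$. We take it in the subgroup $H_l$ of Subsection~\ref{sother}, and randomize the stopping rule as in \cite[Section 2]{ja}.

Let $\gamma$ be the Brownian motion of $[T/2,T]$ and $\tau$ its exit time from $(-\pi/2,\pi/2)$. We have $\E e^{a^2\tau/2}=1/\cos(a\pi/2)$ for $0\le a<1$. Hence $m(r)=\E e^{(\tau\wedge r)/2}$ tends to infinity with $r$. Choose a finite, nonnegative, $\cF_{T/2}$-measurable variable $\rho$ with $\E\,m(\rho)=\infty$. Put $\theta_t=0$ for $t\le T/2$ and $\theta_t=\gamma_{A(t)\wedge\tau\wedge\rho}$ afterwards. Let $U\in H_l$ be the bounded variable with coordinates
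$$\big(\theta_T,\ e^{iq\ev\theta_T/2}\big).$$

Suppose that $(X,Z)$ is a solution in $G_i$. The group $G_{i+1}$ satisfies $(S)$, so by Corollary~\ref{cS} the projection of $X$ is $\exp(\theta\bar z)$. Thus $X$ is a martingale of finite energy in $H_l$, with coordinates $(\theta,B)$. By Lemma~\ref{lred}(ii), $\sup_t|B_t|$ is integrable.

By \eqref{model}, $e^{(1-iq)\ev\theta/2}B$ is a local martingale. On the event $\{\rho\le k\}\in\cF_{T/2}$ it is dominated by $e^{k/2}\sup_t|B_t|$. Hence, on each of these events,
$$B_{T/2}=\E\big[e^{\ev\theta_T/2}\,\big|\,\cF_{T/2}\big]=m(\rho).$$
So $B_{T/2}$ is not integrable, a contradiction.
\end{demo}

\subsection{Martingales with a deterministic terminal value}\label{strans}

For the rest of this section, $\delta$ is the left-invariant Riemannian distance of $N$, and $\ell(n)=\delta(e,n)$.

Let $\gamma$ be a real Brownian motion on $[0,\infty)$. A \emph{transfer} to $n\in N$ is an $\fn$-valued process $\zeta$, progressively measurable for $\gamma$ and vanishing after an a.s.\ finite stopping time, such that $\cE(\int\zeta\,d\gamma)$ ends at $n$ almost surely. Its \emph{cost} is $\E\int_0^\infty|\zeta_r|^2dr$. Let $\kappa(n)\in[0,\infty]$ be the infimum of the costs. Transfers can be concatenated, so
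\begin{equation}\label{subadd}
\kappa(nn')\le\kappa(n)+\kappa(n').
\end{equation}

\begin{lemma}\label{lrot}
If $z$ is a rotation, then $\kappa(\exp tz)\le C|t|$ for $|t|<1$.
\end{lemma}

\begin{demo}
Since $-z$ is also a rotation, we may assume $t>0$. If $\exp z=e$, follow $\exp(\gamma z)$ until $\gamma$ leaves $(t-1,t)$. Both exits give the point $\exp tz$, and the cost is $|z|^2t(1-t)$.

For type (b), it is enough to construct transfers to $\exp tj$ in the universal cover of $SL_2(\R)$, and then to map them into $N$. This group contains no circle, and we use its center instead. Let $g_0=\exp(\pi j)$.

{\it First Step: elementary moves.} Let $j'$ be a conjugate of $j$ and $0<t<\pi$. Follow $\exp(\gamma j')$ until $\gamma$ leaves $(t-\pi,t)$. This costs at most $\pi t|j'|^2$. The final point is $\exp(tj')$ with probability $1-t/\pi$, and $\exp(tj')g_0^{-1}$ with probability $t/\pi$.

{\it Second Step: a short decomposition of $g_0$.} The conjugates of $j$ are the traceless matrices with determinant $1$ and positive lower left entry. Take
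$$j_1=j,\qquad j_2=\begin{pmatrix}0&-2\\1/2&0\end{pmatrix},\qquad\hbox{so that}\quad\det(j_1+j_2)=\frac92>4 .$$
For small $\ep>0$ we have $\exp(\ep j_1)\exp(\ep j_2)=\exp w$ with $w=\ep(j_1+j_2)+O(\ep^2)$. Hence $w=rj_3$, where $j_3$ is a conjugate of $j$ and $2\ep<r<\pi$. With $t_1=t_2=\ep$ and $t_3=\pi-r$, we get
$$\exp(t_1j_1)\exp(t_2j_2)\exp(t_3j_3)=g_0,\qquad t_1+t_2+t_3<\pi .$$

{\it Third Step: a random walk on the center.} Perform the three corresponding elementary moves in succession. Since $g_0$ is central, the final point is $g_0^{1-\nu}$, where $\nu\in\{0,1,2,3\}$ and $\E\nu=(t_1+t_2+t_3)/\pi<1$. Repeat this round independently. The exponent of $g_0$ is then a random walk on $\mathbb Z$ with positive mean and steps at most $1$. It hits $1$ after an integrable number of rounds. By Wald's identity, this is a transfer to $g_0$ with a finite cost $C_1$.

{\it Conclusion.} Perform the elementary move with parameters $j$ and $t$. If it ends at $\exp(tj)g_0^{-1}$, continue with the transfer to $g_0$. The total cost is at most $\pi t|j|^2+C_1t/\pi$.
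\end{demo}

\begin{prop}\label{pcost}
There is a constant $C_0$ such that $\kappa(n)\le C_0\,\ell(n)$ for all $n\in N$.
\end{prop}

\begin{demo}
Choose a basis $z_1,\dots,z_p$ of $\fn$ consisting of rotations. The map $(t_i)\mapsto\exp(t_1z_1)\cdots\exp(t_pz_p)$ is a diffeomorphism near $0$. Lemma~\ref{lrot} and \eqref{subadd} give the bound near $e$. For a general $n$, cut a minimizing Riemannian geodesic from $e$ to $n$ into short pieces and use \eqref{subadd} again.
\end{demo}

\subsection{Corrections on a small time interval}\label{ssmall}

\begin{lemma}\label{lmom}
Let $\Xi=\cE(\int\zeta\,dW+\int v\,dt)$ be a semimartingale in $N$ starting at time $s$, with $\E\int_s^t|\zeta|^2dr<\infty$. Then
$$\ell(\Xi_t)\le C\Big(1+|\mu|+\int_s^t(|\zeta_r|^2+|v_r|)\,dr\Big),$$
where $\mu$ is a random variable with $\E\mu^2\le C\,\E\int_s^t|\zeta_r|^2dr$, and $C$ depends only on $N$.
\end{lemma}

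\begin{demo}
Let $\psi$ be a smooth, compactly supported probability density for the left Haar measure, and put $\varphi(n)=\int\ell(nx)\psi(x)\,dx$. Since $|\ell(nx)-\ell(n)|\le\ell(x)$, the function $\varphi-\ell$ is bounded. Moreover
$$\varphi(n\exp tz)-\ell(n)=\int\big(\ell(nx)-\ell(n)\big)\,\psi(\exp(-tz)x)\,dx .$$
So $D\varphi$ and $\Hess\varphi$ are bounded on $N$. Apply \eqref{ito} to $\varphi$, and take for $\mu$ the stochastic integral.
\end{demo}

We now fix two progressively measurable processes: $a$, with values in the linear maps of $\fn$, and $k$, with values in $\fn$. We assume that
\begin{equation}\label{ak}
\E\int_0^T(|a_t|^2+|k_t|)\,dt<\infty .
\end{equation}
For an $\fn$-valued control $\zeta$, consider the equation
\begin{equation}\label{control}
d\log\Xi=\zeta\,dW^1+(a\zeta+k)\,dt .
\end{equation}

\begin{lemma}\label{lstep}
Let $0\le s<s'\le T$ and $\ep>0$. Let $n$ be an $\cF_s$-measurable variable in $N$ with $\E\ell(n)<\infty$. There is a control on $[s,s']$ for which the solution of \eqref{control} with $\Xi_s=e$ satisfies
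$$\E\int_s^{s'}|\zeta_t|^2dt\le C_0\,\E\ell(n)+\ep,\qquad\E\,\delta(\Xi_{s'},n)\le\E\int_s^{s'}|k_t|\,dt+\ep .$$
\end{lemma}

\begin{demo}
By approximation in $L^1$, we may assume that $n$ takes finitely many values. For each value $n'$, choose a transfer to $n'$ of cost at most $C_0\ell(n')+\ep$.

Let $0<\eta<s'-s$. Run the transfer to $n$ with the Brownian motion of the interval $[s,s+\eta]$. Through the time change \eqref{clock}, this defines a control $\zeta^\eta$, which we set equal to $0$ after $s+\eta$. The process $\Pi=\cE(\int\zeta^\eta dW^1)$ satisfies $\Pi_{s+\eta}=n$. The first inequality of the statement holds. Moreover, the laws of the finite variables
$$\int_s^{s+\eta}|\zeta^\eta_t|^2dt\qquad\hbox{and}\qquad\sup_t\|\Ad\Pi_t\|$$
do not depend on $\eta$.

Let $v=a\zeta^\eta+k$ and $J_\eta=\int_s^{s+\eta}|v_t|\,dt$, and let $\eta\to0$ along a sequence. By \eqref{ak} and the Cauchy--Schwarz inequality, $\E J_\eta\to0$. By \eqref{prod},
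$$\Xi=\Theta\,\Pi,\qquad\hbox{where}\quad\Theta=\cE\Big(\int\Ad(\Pi)v\,dt\Big).$$
Since $\ell(\Theta_{s+\eta})\le J_\eta\sup_t\|\Ad\Pi_t\|$, the variable $\Xi_{s+\eta}=\Theta_{s+\eta}\,n$ tends to $n$ in probability.

The variables $\ell(\Xi_{s+\eta})$ are uniformly integrable by Lemma~\ref{lmom}. Indeed $\mu$ is bounded in $L^2$, $\int|\zeta^\eta|^2dt$ has a fixed integrable law, and $J_\eta\to0$ in $L^1$. Hence $\E\,\delta(\Xi_{s+\eta},n)\le\ep$ for some $\eta$. After time $s+\eta$, the path $\Xi$ is absolutely continuous with speed $|k|$. This gives the second inequality.
\end{demo}

\subsection{The solution on the whole interval}\label{swhole}

We pursue successive approximations of the terminal value, as Dudley \cite{du} does on the real line. There each correction has infinite energy. Here Proposition~\ref{pcost} makes the energies summable.

\begin{prop}\label{psteer}
Assume \eqref{ak}. Let $n_0\in N$, and let $V$ be an $\cF_T$-measurable variable in $N$ with $\E\ell(V)<\infty$. There is a control with $\E\int_0^T|\zeta_t|^2dt<\infty$ for which the solution of \eqref{control} starting from $n_0$ satisfies $\Xi_T=V$.
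\end{prop}

\begin{demo}
The $\sigma$-fields $\cF_t$, $t<T$, generate $\cF_T$. So there are times $0=t_0<t_1<\cdots$ tending to $T$, and finitely valued $\cF_{t_i}$-measurable variables $V_i$, such that
$$\E\,\delta(V_i,V)\le2^{-i},\qquad\E\int_{t_i}^T|k_t|\,dt\le2^{-i}\qquad(i\ge1).$$
Take $\zeta=0$ on $[0,t_1]$. Then $\ell(\Xi_{t_1})$ is integrable. For $i\ge1$, apply Lemma~\ref{lstep} on $[t_i,t_{i+1}]$ with $n=\Xi_{t_i}^{-1}V_i$ and $\ep=2^{-i}$. By left invariance,
$$\E\,\delta(\Xi_{t_{i+1}},V_i)\le2^{1-i},\qquad\hbox{so}\qquad\E\,\delta(\Xi_{t_{i+1}},V_{i+1})\le2^{2-i}.$$
Thus the induction can continue, and the energies of the successive controls form a convergent series. The right side of \eqref{control} then defines a continuous semimartingale on the closed interval $[0,T]$. Its exponential is continuous at $T$, and $\Xi_T=\lim\Xi_{t_i}=V$.
\end{demo}

\noindent{\sl Proof of Theorem~\ref{te}}.\
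Necessity of $(S)$ is Proposition~\ref{pobs}. Assume that $Q$ satisfies $(S)$, and let $U$ be bounded. Let $\pi:G\to Q$ be the projection and $s$ a smooth section. Corollary~\ref{cS} provides a unique solution $(Y,\bar Z)$ in $Q$ with terminal value $\pi U$, and $Y$ is bounded. Every solution in $G$ projects onto $Y$, so it starts in the coset $\pi^{-1}(Y_0)$.

Let $Y^*=s(Y)$. By It\^o's formula,
$$d\log Y^*=Z^*dW+k^*dt,\qquad|Z^*|\le C|\bar Z|,\qquad|k^*|\le C|\bar Z|^2 .$$
Since $\pi Y^*$ is a martingale, $k^*$ takes its values in $\fn$. Put $\Gamma=\Ad(Y^*)^{-1}$. Both $\Gamma$ and $\Gamma^{-1}$ are bounded, and the martingale part of $d\Gamma$ is $-\sum_i\ad(Z^{*i})\,\Gamma\,dW^i$.

We look for $X$ in the form $\Xi\,Y^*$, where $\Xi$ lies in $N$ and $d\log\Xi=\zeta\,dW^1+v\,dt$. By \eqref{prod},
$$d\log X=\Gamma\zeta\,dW^1+Z^*dW+\Big(\Gamma v-\half[Z^{*1},\Gamma\zeta]+k^*\Big)dt .$$
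The drift vanishes when $\Xi$ solves \eqref{control} with
$$a\zeta=\half\,\Gamma^{-1}[Z^{*1},\Gamma\zeta],\qquad k=-\Gamma^{-1}k^* .$$
These expressions belong to $\fn$ because $\fn$ is an ideal, and \eqref{ak} holds. The variable $V=U\,s(\pi U)^{-1}$ is bounded in the closed subgroup $N$. For any $n_0\in N$, Proposition~\ref{psteer} therefore gives a martingale $X$ of finite energy with $X_T=U$ and $X_0=n_0\,s(Y_0)$.

Finally, suppose that $Q$ is trivial, so that $N=G$. The condition $\E\,\delta(e,U)<\infty$ is necessary by Lemma~\ref{lmom}. It is sufficient by Proposition~\ref{psteer} with $a=0$ and $k=0$.
\hfill$\square$

\section{Examples and applications}\label{s5}

\subsection{Matrix groups}

Condition $(S)$ holds when all the operators $\ad z$ have real eigenvalues. So existence and uniqueness hold on simply connected nilpotent groups, and on the group of real upper triangular matrices with positive diagonal.

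The quotient $Q$ is trivial for compact groups, semisimple groups, the Euclidean motion groups $SE(n)$ with $n\ge2$, and the connected Poincar\'e group. On these groups, every terminal value with a finite first moment is attained from every initial point. More generally, we have the following result.

\begin{corol}
If $G$ is the identity component of a real linear algebraic group, then $(L)$ has a solution for every bounded $U$.
\end{corol}

\begin{demo}
The Lie algebra $\fg$ is the sum of a semisimple subalgebra and of the Lie algebras of a compact torus, a split torus and the unipotent radical. The first two lie in $\fn$. The last two form a subalgebra whose adjoint operators have real eigenvalues, and this subalgebra maps onto $\fg/\fn$. So $Q$ satisfies $(S)$.
\end{demo}

\subsection{A three-dimensional family}

Let $H_l=\R\ltimes\C$, where $\theta\in\R$ acts by $e^{l\theta}$. Existence and uniqueness both hold on $H_l$ if $|\im l|\le|\re l|$, and both fail otherwise.

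By \eqref{hessb}, the geodesics of $H_l$ are given by $\ddot\theta=0$ and $\ddot b=\frac14l^2\dot\theta^2b$. If $\re l\ne0$, any two points are therefore joined by exactly one geodesic. For $0<|\re l|<|\im l|$ we obtain a geodesically complete homogeneous space with unique geodesics, on which both existence and uniqueness of martingales fail. Thus the phenomenon found by Kendall \cite{ke92} already occurs for bi-invariant connections.

The group $H_i$ is the universal cover of $SE(2)$. Existence holds on $SE(2)$ and fails on $H_i$, so it is not a property of the Lie algebra alone.

\subsection{Stability}

\begin{corol}
Let $G$ be simply connected and satisfy $(S)$, and let $K_0\subset G$ be compact. There is a constant $C$ such that the solutions with terminal values $U,U'\in K_0$ satisfy, for every $t$,
$$\delta(X_t,X'_t)^2+\E\Big[\int_t^T|Z_r-Z'_r|^2dr\,\Big|\,\cF_t\Big]\le C\,\E\big[\delta(U,U')^2\,\big|\,\cF_t\big].$$
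\end{corol}

\begin{demo}
By Corollary~\ref{cS}, both solutions stay in a compact set $K$ depending only on $K_0$. Apply \eqref{ito} on $G\times G$ to the function $\Psi$ of Proposition~\ref{pconv}, and take conditional expectations.
\end{demo}

\end{document}
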